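# The $h^*$-polynomial of the symmetric edge polytope of a complete bipartite graph, by geometric series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higashitani, Jochemko and Michałek found a $\gamma$-positive formula for the $h^*$-polynomial of the symmetric edge polytope of a complete bipartite graph. We prove it in one page from the definition of the Ehrhart series. The idea is to write $t^{\max(m,n)}$ as an average over the unit circle, which splits the lattice point sum into a product of geometric series. We also give a self-contained proof of their second main theorem, on real roots and interlacing.

## 1. Introduction

The *symmetric edge polytope* of a graph $G=(V,E)$, introduced in [9], is
$$P_G=\operatorname{conv}\{\pm(e_v-e_w): vw\in E\}\subset\mathbb R^V .$$
For $a,b\ge 0$ let $P=P_{K_{a+1,b+1}}$. Its $h^*$-polynomial $h^*_{a,b}$ is defined by
$$\sum_{n\ge0}|nP\cap\mathbb Z^V|\,t^n=\frac{h^*_{a,b}(t)}{(1-t)^{\dim P+1}} .$$
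For real-rooted polynomials $f$ and $g$, with roots $\alpha_1\ge\alpha_2\ge\cdots$ and $\beta_1\ge\beta_2\ge\cdots$, we say that $g$ *interlaces* $f$, written $g\preceq f$, if $\alpha_1\ge\beta_1\ge\alpha_2\ge\beta_2\ge\cdots$.

The following are the two main theorems of Higashitani, Jochemko and Michałek [4].

**Theorem 1.** *For all $a,b\ge0$,*
$$h^*_{a,b}(t)=\sum_{i=0}^{\min(a,b)}\binom{2i}{i}\binom ai\binom bi\,t^i(1+t)^{a+b+1-2i}.$$

**Theorem 2.** *For all $a,b\ge 0$ the polynomial $h^*_{a,b}$ has only real roots. For $b\ge1$, that is, whenever $h^*_{a,b-1}$ is defined, $h^*_{a,b-1}\preceq h^*_{a,b}$.*

### Previous proofs

Higashitani, Kummer and Michałek [5] computed the $h^*$-polynomial when one side of the graph has at most three vertices. I know of three routes to the general case.

1. The original proof [4] obtains a unimodular triangulation from a Gröbner basis and encodes its simplices by pairs of planar trees. A half-open decomposition turns $h^*$ into a statistic on these trees. Counting in three cases gives four binomial double sums, and a double count of four-colourings brings their total into the stated form.

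2. Ohsugi and Tsuchiya [10, Theorem 4.3 and Proposition 4.4] express $h^*$, for a larger class of graphs, through an average of interior polynomials over the cuts of a graph. They use a contraction formula proved by Gröbner bases, inclusion–exclusion over orthants, and the Kálmán–Postnikov theorem [6]. Evaluating the average gives Theorem 1. Dai, Hou, Liu, Thawinrak and Wang [2] recently gave a simpler description of the interior polynomials that occur.

3. Kálmán and Tóthmérész [7] replace Gröbner bases by shellable dissections indexed by Jaeger trees. For complete bipartite graphs they recover the triangulation of [4].

These methods also apply to other graphs; see [8] for complete tripartite graphs. Ferroni [3] recently showed that $\gamma$-positivity fails for general graphs.

The proof of Theorem 2 in [4] relies on the Pólya–Schur characterization of multiplier sequences, a theorem of Craven and Csordas [1], and Obreschkoff's theorem.

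### What is new

The contribution is the proofs. We obtain Theorem 1 by showing directly that, for $0<t<1$,
$$h^*_{a,b}(t)=(1+t)\,\Big\langle \big(1+t+\sqrt t\,(u+v)\big)^a\,\big(1+t+\sqrt t\,(\bar u+\bar v)\big)^b\Big\rangle . \tag{1}$$
Here and below, $\langle\,\cdot\,\rangle$ is the average over independent uniform points $u,v$ of the unit circle in $\mathbb C$.

The proof needs no triangulation, Gröbner basis, spanning trees or inclusion–exclusion. Its tools are the geometric series, the binomial theorem, and the fact that a power series averages to its constant term on a circle. To my knowledge this derivation is new.

For Theorem 2 we follow [4] in passing through the $\gamma$-polynomial, but logarithmic derivatives replace the three quoted theorems. Neither proof uses any result from the references.

## 2. Proof of Theorem 1

Fix $0<t<1$. It suffices to prove the identity for such $t$. For a real vector $x$ put
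$$x^+=\sum_i\max(x_i,0),\qquad x^-=\sum_i\max(-x_i,0).$$

### Step 1. Count the lattice points along parallel lines

The polytope $P$ lies in the hyperplane of points $(p_0,\dots,p_a;q_0,\dots,q_b)$ with coordinate sum zero. On this hyperplane use the coordinates
$$x=(p_1,\dots,p_a),\qquad y=-(q_1,\dots,q_b),\qquad s=p_0+\dots+p_a .$$
They identify its lattice points with $\mathbb Z^a\times\mathbb Z^b\times\mathbb Z$. With $\Delta_k=\operatorname{conv}(0,e_1,\dots,e_k)\subset\mathbb R^k$, the definition of $P$ becomes
$$P=\operatorname{conv}(Q\cup -Q),\qquad Q=\Delta_a\times\Delta_b\times\{1\}.$$
Thus $\dim P=a+b+1$, and $nP$ is the union of the Minkowski sums $\lambda Q+\mu(-Q)$ over real $\lambda,\mu\ge0$ with $\lambda+\mu=n$. The last coordinate forces $\lambda=(n+s)/2$ and $\mu=(n-s)/2$.

A vector $x$ is a difference of two nonnegative vectors with coordinate sums at most $\lambda$ and $\mu$ exactly when $x^+\le\lambda$ and $x^-\le\mu$. The same holds for $y$. Hence
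$$(x,y,s)\in nP\iff 2\max(x^+,y^+)-n\ \le\ s\ \le\ n-2\max(x^-,y^-).$$

Fix integer vectors $x,y$ and put $M=\max(x^+,y^+)+\max(x^-,y^-)$. There are $2(n-M)+1$ admissible integers $s$ if $n\ge M$, and none otherwise. So $(x,y)$ contributes
$$\sum_{n\ge M}\big(2(n-M)+1\big)t^n=t^M\frac{1+t}{(1-t)^2}$$
to the Ehrhart series. Therefore
$$h^*_{a,b}(t)=(1+t)(1-t)^{a+b}\sum_{x\in\mathbb Z^a,\ y\in\mathbb Z^b}t^{\max(x^+,y^+)}\;t^{\max(x^-,y^-)}. \tag{2}$$

### Step 2. Write the maximum as an average

Put $r=\sqrt t$ and
$$\varphi(u)=r\,\frac{r+u}{1+ru}.$$
On the unit circle $|r+u|=|1+ru|$, so $\varphi\bar\varphi=t$ there. Also $\varphi$ is holomorphic for $|u|<1/r$, so $\langle\varphi(u)^k\rangle=\varphi(0)^k=t^k$ for every integer $k\ge0$. It follows that, for all integers $m,n\ge0$,
$$\big\langle\varphi(u)^m\,\overline{\varphi(u)}^{\,n}\big\rangle=t^{\max(m,n)}. \tag{3}$$
Indeed, for $m\ge n$ the left side is $t^n\langle\varphi(u)^{m-n}\rangle=t^m$. The other case follows by complex conjugation.

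### Step 3. Sum the geometric series

Apply (3) once in $u$ and once in $v$. The sum in (2) becomes
$$\Big\langle\ \sum_{x\in\mathbb Z^a}\varphi(u)^{x^+}\varphi(v)^{x^-}\ \cdot\ \overline{\sum_{y\in\mathbb Z^b}\varphi(u)^{y^+}\varphi(v)^{y^-}}\ \Big\rangle .$$
We may exchange summation and averaging because $|\varphi|=r<1$ on the circle, so both series converge absolutely and uniformly.

Each series factors over the coordinates, and each coordinate is zero, positive or negative. Since $\varphi(u)/(1-\varphi(u))=(t+ru)/(1-t)$, we get
$$\sum_{x\in\mathbb Z^a}\varphi(u)^{x^+}\varphi(v)^{x^-}
=\Big(1+\frac{\varphi(u)}{1-\varphi(u)}+\frac{\varphi(v)}{1-\varphi(v)}\Big)^a
=\Big(\frac{1+t+r(u+v)}{1-t}\Big)^a,$$
and likewise for $y$. The powers of $1-t$ in (2) cancel, which proves (1).

Finally, expand (1) by the binomial theorem:
$$h^*_{a,b}(t)=\sum_{i,j}\binom ai\binom bj\,r^{i+j}(1+t)^{a+b+1-i-j}\,\big\langle(u+v)^i(\bar u+\bar v)^j\big\rangle .$$
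As $\bar u+\bar v=(u+v)/(uv)$, the last average is the coefficient of $u^jv^j$ in $(u+v)^{i+j}$. This is $\binom{2i}{i}$ if $i=j$ and $0$ otherwise. Theorem 1 follows. $\qquad\blacksquare$

*Credit.* Identity (3) is the classical Poisson integral for $r^{|m-n|}$ after a Möbius change of variable. The factor $1+t$ in Step 1 and the splitting by signs in Step 3 are elementary counterparts of the edge contraction and the orthant decomposition in [10].

## 3. Proof of Theorem 2

By Theorem 1,
$$h^*_{a,b}(t)=(1+t)^{a+b+1}\,\gamma_{a,b}\Big(\frac t{(1+t)^2}\Big),\qquad \gamma_{a,b}(z)=\sum_i\binom{2i}i\binom ai\binom bi z^i .$$

### Step 1. Factor $\gamma_{a,b}$

Let $\mathcal R$ be the set of finite products $\prod_j(1+c_jz)$ with all $c_j\ge0$. These are exactly the real-rooted polynomials with nonnegative coefficients and constant term $1$. Write $D=d/dz$.

For real $c$, the operator $1+cD$ preserves real-rootedness, a classical observation of Hermite and Poulain. To see this, let $f$ be nonconstant with only real roots $\theta_k$. At a nonreal point $z$, the number $f'(z)/f(z)=\sum_k1/(z-\theta_k)$ is nonreal, so $f(z)+cf'(z)\ne0$. This has two consequences.

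* The polynomial
$$L_N(z):=\frac1{N!}(1+D)^Nz^N=\sum_k\binom Nk\frac{z^k}{k!}$$
lies in $\mathcal R$.

* The linear map $T_n:z^i\mapsto i!\binom ni z^i$ preserves $\mathcal R$. Indeed, for $f\in\mathcal R$ the polynomial $f(D)z^n=z^n\,(T_nf)(1/z)$ is real-rooted, and $T_nf$ has nonnegative coefficients and constant term $1$.

Hence $g_N:=T_aT_b\big[L_N(z/N)^2\big]$ lies in $\mathcal R$. As $N\to\infty$ we have, coefficient by coefficient,
$$L_N(z/N)^2\ \longrightarrow\ \Big(\sum_k\frac{z^k}{k!^2}\Big)^2=\sum_i\binom{2i}i\frac{z^i}{i!^2},$$
using $\sum_k\binom ik^2=\binom{2i}i$. So $g_N\to\gamma_{a,b}$.

Each $g_N$ has degree at most $b$ and linear coefficient $2ab$. It is therefore a product of $b$ factors $1+cz$ with $0\le c\le2ab$. Passing to a subsequence along which the factors converge gives
$$\gamma_{a,b}(z)=\prod_{j=1}^b(1+c_jz),\qquad c_j\ge0. \tag{4}$$

### Step 2. Real roots

Choose $\rho_j>0$ with $\rho_j+\rho_j^{-1}=2+c_j$. For $z=t/(1+t)^2$,
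$$1+c_jz=\frac{(t+\rho_j)(t+\rho_j^{-1})}{(1+t)^2}. \tag{5}$$
So every root of $h^*_{a,b}$ is one of the real numbers $-1$, $-\rho_j$, $-\rho_j^{-1}$.

### Step 3. Interlacing

Let $b\ge1$. From $b\binom{b-1}i=(b-i)\binom bi$ we get $b\,\gamma_{a,b-1}=b\,\gamma_{a,b}-z\,\gamma_{a,b}'$. Dividing by $\gamma_{a,b}$ and using (4) and (5) gives
$$\frac{b\,h^*_{a,b-1}(t)}{h^*_{a,b}(t)}
=\frac1{1+t}\sum_{j=1}^b\frac1{1+c_jz}
=\sum_{j=1}^b\frac1{1+\rho_j}\Big(\frac{\rho_j}{t+\rho_j}+\frac1{t+\rho_j^{-1}}\Big).$$

Write this function in lowest terms as $g/f$, so that $\deg g=\deg f-1$. Its poles are real and simple, with positive residues. It therefore runs from $+\infty$ to $-\infty$ between any two consecutive poles, and has a zero there. This accounts for all roots of $g$, so $g\preceq f$.

The pair $(b\,h^*_{a,b-1},\,h^*_{a,b})$ is obtained from $(g,f)$ by multiplying by a common polynomial factor, which is real-rooted by Step 2. Inserting the same real number into both lists of roots preserves interlacing. Hence $h^*_{a,b-1}\preceq h^*_{a,b}$. $\qquad\blacksquare$

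*Credit.* The multipliers $i!\binom ni$ already appear in the proof in [4]. The binomial identity in Step 3 is used there to derive a recursion.

## References

1. T. Craven and G. Csordas, *The Fox–Wright functions and Laguerre multiplier sequences*, J. Math. Anal. Appl. 314 (2006), 109–125.
2. Z. Dai, Q. Hou, Z. Liu, W. Thawinrak and H. Wang, *Counting lattice points in Minkowski sums of cross polytopes*, arXiv:2608.16037.
3. L. Ferroni, *Symmetric edge polytopes are not gamma-positive*, arXiv:2607.02424.
4. A. Higashitani, K. Jochemko and M. Michałek, *Arithmetic aspects of symmetric edge polytopes*, Mathematika 65 (2019), 763–784; arXiv:1807.07678.
5. A. Higashitani, M. Kummer and M. Michałek, *Interlacing Ehrhart polynomials of reflexive polytopes*, Selecta Math. 23 (2017), 2977–2998; arXiv:1612.07538.
6. T. Kálmán and A. Postnikov, *Root polytopes, Tutte polynomials, and a duality theorem for bipartite graphs*, Proc. London Math. Soc. 114 (2017), 561–588.
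7. T. Kálmán and L. Tóthmérész, *Ehrhart theory of symmetric edge polytopes via ribbon structures*, arXiv:2201.10501.
8. M. Kölbl, *On a conjecture concerning the roots of Ehrhart polynomials of symmetric edge polytopes from complete multipartite graphs*, arXiv:2404.02136.
9. T. Matsui, A. Higashitani, Y. Nagazawa, H. Ohsugi and T. Hibi, *Roots of Ehrhart polynomials arising from graphs*, J. Algebraic Combin. 34 (2011), 721–749; arXiv:1003.5444.
10. H. Ohsugi and A. Tsuchiya, *The $h^*$-polynomials of locally anti-blocking lattice polytopes and their $\gamma$-positivity*, Discrete Comput. Geom. 66 (2021), 701–722; arXiv:1906.04719.
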